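\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\begin{center}
{\LARGE\bf Anomaly-free gauge extension of\\[4pt] discrete flavor models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which fermion spectra with a discrete flavor symmetry $A\rtimes W$ arise by Higgsing a consistent $U(1)^k\rtimes W$ gauge theory. For all $\Delta(3N^2)$ and $\Delta(6N^2)$, and whenever $|A|$ and $|W|$ are coprime, these are exactly the spectra without a discrete anomaly. The corresponding statement for connected gauge groups is false. We give infinitely many anomaly-free models that have a $U(1)^k\rtimes Z_m$ origin but no origin in any connected group. One of them has three generations and the symmetry $Z_3^3\rtimes Z_{13}$.
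\end{abstract}

\section{Introduction}

Non-Abelian finite groups are a standard tool for relating the masses and mixings of the three generations \cite{review}. Such a symmetry is protected against quantum gravity if it is the remnant of a gauge symmetry \cite{KW}. Which discrete flavor models admit such an origin? The answer depends on the fermions as well as on the group, because the gauge theory must be free of anomalies.

The usual candidates for the parent group are connected groups such as $SU(3)$ \cite{breaking}. Motivated by heterotic orbifolds \cite{BKK0}, Beye, Kobayashi and Kuwakino \cite{BKK} proposed instead a torus extended by permutations. They obtained $S_3$, $D_4$, $S_4$, $\Delta(54)$, $A_4$ and $\Delta(27)$, with a list of representations for each, and noted the extension to $\Delta(6N^2)$. They did not impose anomaly cancellation, and it is not automatic. In units of a triplet with charges $e_i/3$, the superfields listed for their lepton model have the cubic anomaly $16-729+8-64+1+343=-425$.

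Necessary conditions for a gauge origin are well studied. They were derived for $Z_n\subset U(1)$ in \cite{IR}, for several subgroups of $SU(3)$ in \cite{LR}, and from the path integral in \cite{Araki}. The intrinsic anomaly of a finite group is an $\eta$-invariant. It was computed for cyclic groups in \cite{GEM,Hsieh} and for several non-Abelian groups in \cite{DGL}. Garc\'\i a-Etxebarria and Montero \cite{GEM} asked whether its vanishing is also sufficient for a continuous origin, and found numerical evidence for this in the case of $Z_n$. We know of no earlier answer for non-Abelian groups.

Here we give two answers. For the gauge groups of \cite{BKK}, vanishing of the discrete anomaly is necessary and sufficient. We prove this for arbitrary representations of a class of groups that contains all their examples (Theorem 1). For connected gauge groups it is not sufficient (Theorem 2). The mechanism of \cite{BKK} therefore produces models that no connected gauge group can produce. Throughout, we treat the anomalies of the flavor group with itself and with gravity.

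Section 2 proves the extension theorem. Section 3 contains the models without a connected origin. We conclude in Section 4.

\section{Anomaly-free extension to $U(1)^k\rtimes W$}

\subsection{Setup}

For a compact group $K$, let $R(K)$ be the representation ring and $I(K)$ the ideal of elements of dimension zero. Let $RO(K)\subset R(K)$ be spanned by the real (orthogonal) representations. These are the multiplets of left-handed Weyl fermions that admit an invariant mass, and they include $X+\bar X$. We call $X$ \emph{anomaly-free} if the Atiyah--Patodi--Singer (APS) invariant $\eta(Y,X)\in\mathbb R/\mathbb Z$ vanishes on every closed spin five-manifold $Y$ with a $K$-connection. This covers both local and global anomalies. The anomaly-free elements form a subgroup $\F(K)\supset RO(K)$.

Let $\rho$ be a representation of a finite group $G\subset K$. An \emph{extension} of $\rho$ to $K$ is an anomaly-free representation $V$ of $K$ such that $V|_G$ is the sum of $\rho$ and a real representation.

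\begin{lemma}
An extension exists if and only if $\rho\in RO(G)+\F(K)|_G$. In that case there is a renormalizable $K$ gauge theory whose tree-level vacuum has unbroken group $G$ and massless fermions $\rho$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, take a virtual solution $V$ and replace its negative terms by their conjugates. Then $V|_G\oplus Y_1=\rho\oplus Y_2$ with $Y_1,Y_2$ real. Adding to $V$ a real representation of $K$ that contains $Y_1$ gives an extension.

Some real representation of $K$ has a vector $v_0$ with stabilizer $G$ \cite{Mostow}. Let $M\in S^2V^*$ be a $G$-invariant mass matrix with kernel $\rho$, and let $\phi_1$ be a scalar field in the space containing $v=(v_0,M)$. The compact orbit $Kv$ is the zero set of finitely many real polynomials $p_a$. We take these to be an orthonormal basis of a $K$-invariant space. Add scalars $\phi_j$ in the symmetric powers, and write each $p_a$ as an affine function of $\phi_1,\phi_2,\dots$. The potential
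\[
\sum_{j\ge2}|\phi_j-\phi_1\phi_{j-1}|^2+\sum_a p_a^2
\]
is invariant and at most quartic. It vanishes on exactly one orbit, with stabilizer $G$. A Yukawa coupling to $\phi_1$ generates $M$.
\end{proof}

We use the following standard facts.
\begin{itemize}
\item[(F1)] $\F$ is preserved by pullback. It is also preserved by induction from a subgroup of finite index, since $\eta(Y,\Ind X)$ is the $\eta$-invariant of $X$ on a finite cover of $Y$. For a finite group, anomalies are detected on the Sylow subgroups, by the transfer.
\item[(F2)] Let $\Gamma^n(K)$ be the $\gamma$-filtration \cite{Atiyah}. It is spanned by the products $\gamma^{i_1}(X_1)\cdots\gamma^{i_l}(X_l)$ with $X_j\in I$ and $\sum i_j\ge n$. Then $I^4\subset\Gamma^4\subset\F$. Indeed, such a product is pulled back from a product of unitary groups, whose fifth spin bordism group vanishes. For $n=4$ its Chern character starts in degree eight, so the APS theorem gives $\eta=0$.
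\item[(F3)] For finite $G$, the group $I/I^4$ is killed by a power of $|G|$ \cite{Atiyah}.
\item[(F4)] Fermions with $Z_n$ charges $s$ are anomaly-free if and only if $(n^2+3n+2)\sum s^3\equiv0 \pmod{6n}$ and $2\sum s\equiv0\pmod n$ \cite{Hsieh}. For $Z_3$, the net number of unit charges must vanish modulo 9.
\end{itemize}

Now let $G=A\rtimes W$ with $A$ Abelian. Let $K=T\rtimes W$, where the torus $T$ contains $A$ compatibly with the action of $W$. The charge lattice $\Lambda$ of $T$ maps onto the character group $\hat A$. We call $T$ \emph{full} if the map of fixed points $\Lambda^H\to\hat A^H$ is onto for every subgroup $H\subset W$. Full tori always exist: take $\Lambda$ to be the free Abelian group on the set $\hat A$.

\begin{theorem}
Suppose that, for every prime $p$ dividing both $|A|$ and $|W|$, the Sylow subgroup $A_p\rtimes W_p$ is one of the following:
\begin{itemize}
\item[(i)] $(Z_N\times Z_N)\rtimes Z_2=Z_N\wr Z_2$, with $N$ a power of $2$;
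\item[(ii)] $(Z_N\times Z_N)\rtimes Z_3=\Delta(3N^2)$, with $N$ a power of $3$;
\item[(iii)] a $2$-group with only real representations.
\end{itemize}
Let $T$ be any full torus. Then a representation of $G$ extends to $T\rtimes W$ if and only if it is anomaly-free.
\end{theorem}

The hypothesis is empty when $|A|$ and $|W|$ are coprime, as for $T_7$ and $T_{13}$. It also holds for $D_N$, $\Sigma(2N^2)$, $\Delta(3N^2)$ and $\Delta(6N^2)$ with arbitrary $N$. Necessity follows from (F1). The next four subsections prove sufficiency.

\subsection{Reduction to Sylow subgroups}

Define a subgroup of $\F(G)$ by
\begin{equation}
\N(G)=RO(G)+\F(W)+\sum_{H\subset W}\Ind_{A\rtimes H}^{G}\Gamma^4(A\rtimes H),
\end{equation}
where $\F(W)$ is pulled back to $G$. The last term is a variant of Chetard's saturated filtration \cite{Chetard}.

Every irreducible representation of $A\rtimes H$ is induced from $\chi\otimes U$, where $\chi\in\hat A$ and $U$ is a representation of the stabilizer $H_\chi$. By fullness, $\chi$ lifts to a charge fixed by $H_\chi$. Hence $R(T\rtimes H)\to R(A\rtimes H)$ is onto, and so is the map on $\Gamma^4$. By (F1), (F2) and Lemma 1, every representation in $\N(G)$ extends to $K$. It remains to prove
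\begin{equation}\label{goal}
\F(G)=\N(G).
\end{equation}

Fix a prime $p$ and assume \eqref{goal} for $P=A_p\rtimes W_p$. Let $G_1=A\rtimes W_p$, with projection $\pi:G_1\to P$. The representation $B=\Ind_P^{G_1}1$ has dimension $m$ prime to $p$. For $\rho\in\F(G_1)$, the difference $X=\rho-\pi^*(\rho|_P)$ vanishes on $P$. Thus $BX=0$ and $m^4X=(m-B)^4X\in I^4$. Since $\pi^*\N(P)\subset\N(G_1)$, we get $m^4\F(G_1)\subset\N(G_1)$.

Next, $B'=\Ind_{G_1}^G1$ has dimension $m'$ prime to $p$. Multiplication by $B'$ is restriction followed by induction. For $\rho\in\F(G)$ and $j\ge1$ it follows that $m^4B'^j\rho\in\N(G)$. Expanding $(m'-B')^4\rho\in I^4$ gives $(mm')^4\rho\in\N(G)$.

If this holds for every $p$, then \eqref{goal} follows. So it suffices to prove \eqref{goal} for the Sylow subgroups. It is immediate when $A_p=1$ and in case (iii). We now treat $W_p=1$, case (i) and case (ii). In each subsection, $\equiv$ between representations means equality modulo $\N$ of the group under discussion.

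\subsection{Abelian groups}\label{ab}

Let $A=\prod Z_{n_i}$ be a $p$-group, so that $\N=RO+I^4$. The determinant identifies $I/I^2$ with $\hat A$, and $I^3/I^4$ is a quotient of $S^3\hat A$. For $X\in I^2$ we have $X+\bar X-2X\in I^3$. Therefore
\begin{equation}\label{odd}
p\text{ odd},\quad\det X=1\quad\Longrightarrow\quad X\in RO+I^3 .
\end{equation}

Let $z_i$ be the basic characters. The ring $R(A)$ is the direct sum of the tensor products $\bigotimes_{i\in S}I(Z_{n_i})$ over subsets $S$ of the factors. The projectors are integer combinations of pullbacks by endomorphisms of $A$. Each component of an anomaly-free element is therefore anomaly-free. Components with $|S|\ge4$ lie in $I^4$.

\paragraph{One factor.} Put $x=z-1$. Since $z+\bar z-2=x^2/z$ is real, $x^2\equiv x^3$. By (F4), an anomaly-free $\rho$ has a real determinant. Subtracting it gives $\rho\equiv kx^3$. The element $x^3$ has $\sum s^3=6$, so (F4) gives $n\mid 2k$. Now $nx^3\in I^4$, and for even $n$ we have $\frac n2x^3\equiv(z^{n/2}-1)(z+\bar z-2)\equiv0$. Hence $\rho\equiv0$.

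\medskip
For several factors we need test manifolds. In any odd dimension, $\eta(Y,X)$ is a bordism invariant of flat bundles when $\dim X=0$.

\begin{lemma}
Let $H$ be finite, and let $Y$ be a reduced spin bordism class of $BH$ of odd dimension $l$ with $nY=0$. Write $y=z-1\in I(Z_n)$. There is a class $Y'$ of $B(H\times Z_n)$ of dimension $l+2$ such that, for all $X\in I(H)$,
\[
\eta(Y',Xy)=\pm\eta(Y,X),\qquad\eta(Y',Xy^j)=0\quad(j\ge2).
\]
If $n$ is a prime power other than $2$, then $nY'=0$. If $n=2$, then $4Y'=0$.
\end{lemma}

\begin{proof}
Let $M=S^1\cup_ne^2$ be the two-skeleton of $BZ_n$. On $M$, the class $y$ is pulled back from the Bott class by the collapse $M\to S^2$, and $y^2=0$. Since $nY=0$, the cofibration sequence lifts $Y\wedge S^2$ to a class $Y'$ of $BH\wedge M$. This space is a stable summand of $BH\times M$. The formulas follow from naturality and the product formula for $Y\times S^2$ with unit flux. The identity of $M$ has stable order $n$, or $4$ if $n=2$ \cite{AT}.
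\end{proof}

\paragraph{Two factors.} Take $Z_m\times Z_n$ with $m\le n$, and put $x=z_1-1$, $y=z_2-1$. For $m=n=2$ all representations are real. Otherwise we consider the generators $u=xy$, $v=x^2y$ and $w=xy^2$. From $u+\bar u$ we get $2u\equiv v+w$, and clearly $mv\equiv mw\equiv0$. For $p=2$ the real element $(z_1^{m/2}-1)(z_2+\bar z_2-2)$ gives $\frac m2w\equiv0$. If also $m=n$, then $\frac m2v\equiv0$. For $(m,n)=(2,4)$, the element $x(z_2^2-1)=2u+w$ is real. These relations give $o\,u\equiv0$, with $o$ as in Table 1.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Case & $o$ & $Y$\\ \hline\hline
$p$ odd & $m$ & $L_m$\\ \hline
$p=2$, $m=n\ge4$ & $m$ & $2L_m$\\ \hline
$(m,n)=(2,4)$ & $2$ & $2L_2$\\ \hline
$p=2$, all other $m<n$ & $2m$ & $L_m$\\ \hline
\end{tabular}
\caption{The order $o$ of the anomaly of $u=xy$, and the class that detects it.}
\end{table}

The reduced group $\tilde\Omega_3^{\rm Spin}(BZ_m)$ is $Z_m$ for odd $m$, $Z_8$ for $m=2$, and $Z_{2m}\times Z_2$ for $4\mid m$ \cite{bord3}. On the lens space $L_m=S^3/Z_m$, the invariant $\eta(L_m,x^2)$ is the linking form and has order $m$. In three dimensions $\eta$ is invariant under conjugation and vanishes on $I^3$. Hence $2\eta(L_m,x)=\eta(L_m,x^2)$.

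Each class $Y$ in Table 1 is thus killed by $n$, and $\eta(Y,x)$ has order $o$. By Lemma 2, an anomaly-free $\alpha u+\beta w$ has $o\mid\alpha$. Now exchange the two factors. For odd $p$, the class $\frac nmL_n$ is killed by $m$ and gives $m\mid\beta$. For $p=2$ and $m\ge4$, the class $\frac{2n}mL_n$ gives $\frac m2\mid\beta$. For $m=2$ we already have $w\equiv0$. In every case $\alpha u+\beta w\equiv0$.

\paragraph{Three factors.} Let $n_1\le n_2\le n_3$. Modulo $I^4$ the only generator is $\prod_i(z_i-1)$, and it is killed by $n_1$. It is real if $n_3=2$. Otherwise apply Lemma 2 twice, starting from the circle that generates $\tilde\Omega_1^{\rm Spin}(BZ_{n_1})$. The anomaly of the generator is then seen to have order $n_1$.

This proves \eqref{goal} for Abelian groups.

\subsection{$Z_N\wr Z_2$ group}

Let $P=(Z_N\times Z_N)\rtimes Z_2$ with $N$ a power of 2. For $N=2$ this is $D_4$, whose representations are real, so let $N\ge4$. We keep $x,y,z_1,z_2$ as above and write $\Ind$ for induction from $Z_N\times Z_N$. Let $s$ be the sign character of $Z_2$. Let $\delta$ be the character that extends $z_1z_2$ and is trivial on $Z_2$. Put
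\begin{gather*}
a=\Ind x,\qquad b=\Ind x^3,\qquad c=\Ind x^2y,\\
D=\delta-1,\qquad \tau=(s-1)D,\qquad e=1-\Ind z_1+s\delta .
\end{gather*}
Here $e=\gamma^2(\Ind z_1-2)$ lies in $\Gamma^2$ and restricts to $xy$. Using $s\Ind X=\Ind X$, we find the exact relations
\[
sD=e+a,\qquad(s-1)e=-\tau,\qquad ea=c,\qquad \Ind xy=2e-\tau,\qquad\bar e=s\delta^{-1}e .
\]
The second gives $2\tau=(s-1)^2e\equiv0$. The last gives
\[
0\equiv e+\bar e\equiv 2e+(s-1)e-e\,sD\equiv2e-\tau-c .
\]
Since $s^i(\delta+\bar\delta-2)$ is real, we also have
\[
s^iD^2\equiv s^iD^3\equiv(e+a)^3\equiv a^3=b+3c .
\]
The irreducible representations of $P$ are either induced or of the form $s^i\delta^k$. Therefore $a,b,e,\tau$ generate $R(P)/\N(P)$.

Suppose that $\alpha a+\beta b+\gamma e+\epsilon\tau$ is anomaly-free. On the first $Z_N$ it restricts to $\alpha x+\beta x^3$. By Section \ref{ab} this lies in $RO+I^4$, so $\alpha a+\beta b\equiv0$. On $Z_N\times Z_N$ the remainder restricts to $\gamma\,xy$, so $N\mid\gamma$ by Table 1. Moreover $Ne\equiv\frac N2(c+\tau)\equiv0$. Only $\epsilon\tau$ is left, and $2\tau\equiv0$.

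For $N\ge8$, restrict to the product of the subgroup $Z_2$ and the diagonal $Z_N$. There $\tau=(s-1)(z^2-1)\equiv2u$, and $u$ has order 4 by Table 1. Hence $\epsilon$ is even. For $N=4$, both $\delta^2$ and $\Ind z_1^2$ are real. The first gives $2(e+a)+b+3c\equiv0$, and the second gives $2a+b\equiv0$. Together they give $8e-3\tau\equiv0$, so $\tau\equiv0$.

This proves \eqref{goal} in case (i).

\subsection{$\Delta(3N^2)$ group}\label{delta}

Let $P=A\rtimes\langle\sigma\rangle$ be $\Delta(3N^2)$, with $N\ge3$ a power of 3. It lies in $K_0=T_0\rtimes Z_3$, where $T_0$ is the maximal torus of $SU(3)$. The charge lattice $\Lambda_0$ is spanned by $x_1,x_2,x_3$ with $\sum x_i=0$, and $\hat A=\Lambda_0/N\Lambda_0$. We write $z_i$ for the character of charge $x_i$.

\paragraph{Singlets.} The nine singlets are $\kappa^jt^i$, where $t$ is trivial on $A$ and $\kappa$ is trivial on $\sigma$. All other irreducible representations are triplets induced from $A$. Let $\rho$ be anomaly-free, with net numbers $n$ of $t$ and $n_i$ of $\kappa t^i$. Each element of $A\sigma$ generates a $Z_3$, on which the triplets are regular and hence real. Applying (F4) to these subgroups gives
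\[
n\equiv n_2-n_1\equiv n_1-n_0\equiv n_0-n_2\pmod 9 .
\]
Adding the three conditions shows that $n=3\mu$. Up to real representations and multiples of 9, the singlet part of $\rho$ is therefore
\[
n_0\Ind(\kappa|_A)+3\mu\,(t+\kappa t-\kappa t^2).
\]
By \eqref{odd}, three times any element of $R(Z_3\times Z_3)$ with trivial determinant lies in $RO+I^4$. This removes the second term and the multiples of 9. Thus $\rho\equiv\Ind X$ for some $X\in R(A)$.

\paragraph{Triplets.} Induction kills $(1-\sigma)R(A)$, and $\hat A/(1-\sigma)\hat A=Z_3$ is generated by $x_1$. By \eqref{odd} we may take $X=kz_1+X_3$, with $k\in\{0,1,2\}$ and $X_3\in I(T_0)^3$. Let $f\in S^3\Lambda_0$ be the leading term of $X_3$. The representation $V=\Ind_{T_0}^{K_0}X$ has trivial determinant. Its third Chern class satisfies
\begin{equation}\label{c3}
c_3(V)|_{T_0}=k\,x_1x_2x_3+2\Nm f,\qquad\Nm=1+\sigma+\sigma^2 .
\end{equation}

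The class $c_3(V)$ vanishes on $P$. To see this, note that special unitary bundles over spin five-manifolds bound stably. The APS theorem then identifies $2\eta(Y,V)$, up to sign, with the pairing of $[Y]$ with $c_3(V)\in H^6(BP;\mathbb Z)=\operatorname{Hom}(H_5(BP),\mathbb Q/\mathbb Z)$. Spin manifolds represent all of $H_5(BP)$ because $|P|$ is odd.

The lattice $S^3\Lambda_0$ has a basis consisting of $x_1x_2x_3$ and the three cyclic images of $x_1^2x_2$. Modulo $1-\sigma$ we can thus write $f=f_0\,x_1x_2x_3+f_1\,x_1^2x_2$, and $\Nm$ is injective on these classes. By the K\"unneth theorem, $S^3\hat A$ injects into $H^6(BA;\mathbb Z)$. Hence \eqref{c3} vanishes modulo $N$, which gives
\begin{equation}\label{first}
k=0,\qquad N\mid f_1 .
\end{equation}

We still need $N\mid f_0$. Consider the Serre spectral sequence of the fibration $T_0/A\to BP\to BK_0$, whose fibre is a two-torus. Since $c_3(V)$ dies on $BP$, it lies in the image of $d_2$ and $d_3$. The source of $d_3$ is a subquotient of $H^3(BK_0;\mathbb Z)$. This group is killed by 3, because $H^3(BT_0;\mathbb Z)=0$.

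Let $A'\subset A$ be the invariant subgroup of index 3 annihilated by $\Lambda'=\frac N3(1-\sigma)\Lambda_0$. The map $B(A'\rtimes Z_3)\to BP$ has degree 3 on the fibres, so it kills the source of $d_3$. In the spectral sequence for $A'\rtimes Z_3$, the class $c_3(V)$ is therefore the image under $d_2$ of an element of $H^4(BK_0;\Lambda')$.

On $BT_0$ this element becomes a $\sigma$-invariant of $S^2\Lambda_0\otimes\Lambda'$, and $d_2$ becomes multiplication, up to sign. The basis $x_1x_2,x_2x_3,x_3x_1$ shows that $S^2\Lambda_0$ is free over $\mathbb Z[Z_3]$. Every such invariant is therefore a norm, and
\[
2\Nm f=\tfrac N3\Nm h,\qquad h\in\big((1-\sigma)\Lambda_0\big)\cdot S^2\Lambda_0 .
\]
It follows that $2f_i=\frac N3h_i$. Setting all $x_i=1$ modulo 3 gives $h_0+h_1\equiv0\pmod3$. By \eqref{first}, $3\mid h_1$. Hence $3\mid h_0$ and $N\mid f_0$.

We conclude that $f\in NS^3\Lambda_0+(1-\sigma)S^3\Lambda_0$. Thus $X|_A\in I(A)^4+(1-\sigma)R(A)$ and $\rho\equiv0$. This proves \eqref{goal} in case (ii) and completes the proof of Theorem 1.

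\subsection{Number of $U(1)$ factors}

For $\Delta(3N^2)$ and $\Delta(6N^2)$ with arbitrary $N$, the torus used in \cite{BKK} is $T_0$, with $x_i=e_i/N$ in their notation. Its lattice is free over each $Z_2\subset S_3$, so fullness can fail only through the $\sigma$-fixed part of $\hat A$. This part is trivial if $3\nmid N$. Otherwise it is the $Z_3$ generated by $\frac N3(x_1-x_2)$, which is odd under transpositions. One more $U(1)$, odd under transpositions, then makes the torus full. Table 2 lists the resulting gauge groups.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Flavor group & $3\nmid N$ & $3\mid N$\\ \hline\hline
$\Delta(3N^2)$ & $U(1)^2\rtimes Z_3$ & $U(1)^3\rtimes Z_3$\\ \hline
$\Delta(6N^2)$ & $U(1)^2\rtimes S_3$ & $U(1)^3\rtimes S_3$\\ \hline
\end{tabular}
\caption{Gauge groups to which every anomaly-free spectrum extends.}
\end{table}

For $\Delta(3N^2)$ with $3\mid N$, including $\Delta(27)$, the third $U(1)$ cannot be avoided. A rank-two lattice has no nonzero $\sigma$-fixed charge, so all charged multiplets are induced from $T$. The singlets $\kappa,\kappa t,\kappa t^2$ then occur with equal net numbers. The anomaly-free spectrum $9\kappa$ does not have this property.

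\section{Flavor models without a connected gauge origin}

Let $q=3^n$ with $n\ge3$ odd, and put $d=(q-1)/2$ and $r=3^{(n-1)/2}$. Let $A$ be the additive group of the field $\mathbb F_q$. Let $C\cong Z_d$ be the group of nonzero squares, with generator $c$. We consider
\[
G_n=A\rtimes C\cong Z_3^{\,n}\rtimes Z_d ,
\]
which is the analogue for $\mathbb F_q$ of the flavor group $T_7$. Since $-1$ is not a square, $C$ has two orbits of nontrivial characters of $A$. The irreducible representations of $G_n$ are therefore $d$ singlets and a conjugate pair $\Psi,\bar\Psi$ of dimension $d$. For a representation $U$, let $\nu(U)$ be the multiplicity of $\Psi$ minus that of $\bar\Psi$.

\begin{theorem}
Consider $\nu\ge1$ Weyl multiplets in the representation $\Psi$ of $G_n$.
\begin{itemize}
\item[(a)] For $n\ge5$ the spectrum is anomaly-free for every $\nu$. For $n=3$ it is anomaly-free if and only if $3\mid\nu$. In these cases it extends to $U(1)^d\rtimes Z_d$.
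\item[(b)] The spectrum extends to some connected compact group if and only if $9\mid\nu$.
\end{itemize}
\end{theorem}

Two observations will be used. First, put $\omega=e^{2\pi i/3}$. By the quadratic Gauss sum, there is an element $g\in A$ with
\begin{equation}\label{gauss}
\operatorname{tr}_\Psi g=\tfrac12(-1+\sqrt{-q}).
\end{equation}
On $\Psi$, its eigenvalues $1,\omega,\bar\omega$ have the multiplicities
\begin{equation}\label{mult}
m_0=\tfrac12(r^2-1),\qquad m_1=\tfrac12(r^2+r),\qquad m_2=\tfrac12(r^2-r).
\end{equation}
For any representation $U$ we thus have $m_1-m_2=r\,\nu(U)$.

Second, the eigenvalues of $c$ on $A\otimes\overline{\mathbb F}_3$ are $c^{3^i}$ with $0\le i<n$. A sum of at most three such exponents is at most $2d+1$, and its ternary digit sum is at most the number of terms. The digit sums of $d$ and $2d$ are $n$ and $2n$. Consequently,
\begin{equation}\label{noinv}
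\begin{gathered}
\text{$A$ and $\hat A$ have no nonzero $C$-invariant tensors}\\
\text{of rank 1 or 2, and none of rank 3 if $n\ge5$.}
\end{gathered}
\end{equation}

\subsection{Discrete anomaly}

On $C$, the representation $\Psi$ is regular and hence real. By (F1) it suffices to restrict to $A$. There $\det\Psi$ is $C$-invariant and hence trivial. By \eqref{odd}, the class of $\Psi$ in $R(A)/(RO+I^4)$ lies in a quotient of $S^3\hat A$, so it is killed by 3. Since $3\nmid d$, averaging lifts this class to a $C$-invariant of $S^3\hat A$. For $n\ge5$ it vanishes by \eqref{noinv}. For $n=3$, applying (F4) to $\langle g\rangle$ requires $9\mid3\nu$.

The squares span $\mathbb F_q$, so $A$ embeds in $U(1)^d$ with $Z_d$ permuting the factors. This torus is full, because no nontrivial element of $C$ fixes a nontrivial character of $A$. Theorem 1 now gives part (a).

\subsection{Connected gauge groups}

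Let $K\supset G_n$ be compact and connected. Let $V$ be a representation of $K$ with $\operatorname{tr}_VX^3=0$ for all $X$ in the Lie algebra. We show that $9\mid\nu(V)$.

\paragraph{Passing to the universal cover.} The subgroup $A=[G_n,G_n]$ lies in $[K,K]$. Let $\tilde K$ be the universal cover of $[K,K]$, and let $\tilde A$ be the preimage of $A$. Conjugation by $c$ induces an inner automorphism $\theta$ of $\tilde K$. The commutator in $\tilde A$ is a $C$-invariant bilinear form on $A$. It vanishes by \eqref{noinv}, so $\tilde A$ is Abelian.

The homomorphism $\tilde a\mapsto\theta(\tilde a)\tilde a^{-1}$ kills the kernel of the covering and covers the automorphism $c-1$ of $A$. Its image is therefore a $\theta$-stable copy of $A$ in $\tilde K$. On this copy every representation $U$ of $\tilde K$ is $C$-invariant. It is thus a sum of copies of $1$, $\Psi$ and $\bar\Psi$, so that $\nu(U)$ is defined. By \eqref{gauss},
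\begin{equation}\label{char}
\operatorname{tr}_Ug-\overline{\operatorname{tr}_Ug}=\nu(U)\sqrt{-q},\qquad
\nu(U)=0\ \Rightarrow\ \operatorname{tr}_Ug\in\dim U+q\mathbb Z .
\end{equation}

Suppose that $g=\exp(2\pi iX/3)$, where $X$ has integer eigenvalues $j$ with multiplicities $\mu_j$ on $U$. Let $\chi(j)=0,1,-1$ for $j\equiv0,1,2\pmod3$. Then
\begin{equation}\label{cube}
r\,\nu(U)=\sum_j\chi(j)\mu_j,\qquad\text{and}\qquad j^3\equiv\chi(j)\pmod9\ \text{ for all }j .
\end{equation}

\paragraph{Factors other than $SU(m)$.} Write $\tilde K=K'\times K''$, where $K'$ is the product of the special unitary factors. We claim that all characters of $K''$ are real at $g$. Only $\mathrm{Spin}(4k+2)$ and $E_6$ need to be checked.

For $\mathrm{Spin}(4k+2)$, \eqref{mult} shows that $g$ has the eigenvalue 1 on the vector representation. The difference $\prod_l(e^{i\vartheta_l/2}-e^{-i\vartheta_l/2})$ of the half-spin characters therefore vanishes at $g$. These two characters are conjugate, so they are real at $g$. The other fundamental characters are always real.

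For $E_6$, the ${\bf 27}$ has no cubic anomaly, so \eqref{cube} gives $9\mid r\,\nu({\bf27})$. It can contain $\Psi$ or $\bar\Psi$ only if $n=3$. In that case $r=3$ and $|\nu({\bf27})|\le2$, so again $\nu({\bf 27})=0$. The ring $R(E_6)$ is generated by the real adjoint representation and the exterior powers of ${\bf27}$ and $\overline{\bf27}$. This proves the claim.

Now write $V=\bigoplus V'_i\otimes V''_i$. By \eqref{char},
\[
\nu(V)\equiv\sum_i\dim V_i''\;\nu(V_i')\pmod q .
\]
The representation $\bigoplus(\dim V_i'')V_i'$ of $K'$ has no cubic anomaly, and $9\mid q$. We may therefore assume that $\tilde K=K'$.

\paragraph{$SU(m)$ factors.} By \eqref{mult}, the multiplicities of $g$ on the defining representation of each factor satisfy $r\mid m_1$, $r\mid m_2$ and $m_0\ge1$. In each factor choose
\[
X=\operatorname{diag}\big(\underbrace{1,\dots,1}_{m_1},\underbrace{-1,\dots,-1}_{m_2},\,m_2-m_1,\,0,\dots,0\big).
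\]
This matrix is traceless. Since $3\mid m_2-m_1$, it satisfies $\exp(2\pi iX/3)=g$. It also has the property
\begin{equation}\label{key}
j\mu_j\equiv0\pmod r\quad\text{for all }j .
\end{equation}

Property \eqref{key} says that the derivation $z\,d/dz$ annihilates $\operatorname{tr}z^X=\sum\mu_jz^j$ modulo $r$. It passes to the exterior powers, whose generating function is $\prod_j(1+tz^j)^{\mu_j}$. It also passes to sums and products. The exterior powers generate $R(K')$, so \eqref{key} holds for $V$.

If $3\nmid j$, then $r\mid\mu_j$, so $j^3\mu_j\equiv\chi(j)\mu_j\pmod{9r}$. If $3\mid j$, then $j^3\mu_j=j^2(j\mu_j)\equiv0\pmod{9r}$. Summing over $j$ gives
\[
r\,\nu(V)\equiv\operatorname{tr}_VX^3=0\pmod{9r}.
\]
Hence $9\mid\nu(V)$. Real representations have $\nu=0$, so the condition in part (b) is necessary.

\paragraph{Nine generations.} Embed $G_n$ in $SU(d)$ by $\Psi$. Take the well-known anomaly-free spectrum made of eight fundamentals, an antisymmetric tensor and a conjugate symmetric tensor \cite{EPPZ}. The character of $S^2\Psi-\Lambda^2\Psi$ is $h\mapsto\operatorname{tr}_\Psi h^2$. This is the character of $\bar\Psi$, because $h^2=h^{-1}$ on $A$ and both characters vanish outside $A$. Modulo real representations, the spectrum thus restricts to $8\Psi-\bar\Psi$, that is, to $9\Psi$. This completes the proof of Theorem 2.

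\subsection{$U(1)^{12}\rtimes Z_{13}$ model with three generations}

For $n=3$ the flavor group is $Z_3^3\rtimes Z_{13}$, of order 351, and $\Psi={\bf13}$. An extension of three generations can be written down directly. Let $T$ be the maximal torus of $SU(13)$, with characters $z_0,\dots,z_{12}$ of charges $x_0,\dots,x_{12}$ and $\sum x_i=0$. Let $Z_{13}$ permute them cyclically. Put
\begin{equation}
X=-6\sum_iz_i-9(z_0-1)^4+\sum_{i<j<k}(z_i^3-1)(z_j-1)(z_k-1),
\end{equation}
and let $V=\Ind_T^{T\rtimes Z_{13}}X$. Negative terms stand for conjugate fields.

The linear anomaly of $X$ is $-6\sum x_i=0$. The cubic term of its Chern character is
\[
-\sum_i x_i^3+3\sum_{i<j<k}x_ix_jx_k=0
\]
by Newton's identity. A torus has no further anomalies, so $V$ is anomaly-free by (F1). On $A$ we have $z_i^3=1$. The last sum in $X$ then vanishes, and $-(z_0-1)^4=3z_0-6\bar z_0+3$. Therefore
\[
V|_{G_3}=-78\Psi+27\Psi-54\bar\Psi+27\Ind_A^{G_3}1=3\Psi\quad\text{modulo }RO(G_3).
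\]
By Lemma 1, the light fermions are three copies of the ${\bf13}$. By Theorem 2, no choice of heavy fermions gives this spectrum from $SU(13)$ or from any other connected group.

The obstruction also occurs for simple groups. The group $G_n$ is the Borel subgroup of $PSL(2,q)$, and $\Psi$ extends to an irreducible representation of $PSL(2,q)$. The Sylow subgroups for primes other than 3 are either $Z_2\times Z_2$ or cyclic of odd order with elements conjugate to their inverses. On all of them $\Psi$ is real. The anomaly conditions are thus those of part (a), while a connected origin still requires $9\mid\nu$. In particular, three copies of a ${\bf 13}$ of $PSL(2,27)$ are anomaly-free and have no connected origin.

\section{Conclusion}

For a class of groups containing all examples of \cite{BKK}, we have characterized the fermion spectra that descend from a consistent $U(1)^k\rtimes W$ gauge theory. They are exactly the anomaly-free ones. Three $U(1)$ factors suffice for all $\Delta(3N^2)$ and $\Delta(6N^2)$, and two suffice when $3\nmid N$.

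Connected gauge groups impose a further condition. For $G_n$ with $n\ge5$, a single multiplet $\Psi$ has no anomaly, but a connected origin needs a multiple of nine. This is akin to the known difference between the $\gamma$-filtration and the topological filtration of $R(G)$ \cite{Atiyah,LY}. Our proof does not use those results, and it covers all connected groups, simply connected or not.

The results have definite limits. Theorem 1 does not include mixed anomalies with the standard model gauge group, and we have not decided whether it holds for every $A\rtimes W$. The heavy spectra are not minimal, and the scalar potentials are tree-level existence proofs. Theorem 2(b) assumes that $G_n$ itself is a subgroup of the gauge group and that the heavy fermions have $G_n$-invariant mass terms. It does not address Green--Schwarz couplings, mass generation by strong dynamics, or the replacement of $G_n$ by a covering group whose kernel acts only on heavy fields \cite{BD,DGL}.

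\end{document}
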